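\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\Step}[2]{\medskip{\sl Step #1.~~#2}\par\medskip}

\begin{document}

\title[Nilpotent subgroups and the largest character degree]
{Nilpotent subgroups and the largest character degree of a finite group}
\author{Claude}
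\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b(G)$ be the largest irreducible character degree of a finite group $G$.
Cossey, Halasi, Mar\'oti and Nguyen asked whether $G$ has a nilpotent subgroup of
index at most $b(G)^2$. We find one of index at most $b(G)^{8/3}$ in every finite
group, and we answer the question affirmatively for groups with abelian Sylow subgroups.
\end{abstract}
\maketitle

\section{Introduction}

By a classical theorem of Isaacs and Passman \cite{IP}, a finite group $G$ has an
abelian subgroup whose index is bounded in terms of $b(G)$, the largest degree of
its irreducible characters. Gluck \cite{Gluck} showed that the bound can be taken to
be polynomial, and conjectured that $|G:{\bf F}(G)|\le b(G)^2$ if $G$ is solvable. For
arbitrary finite groups, Cossey, Halasi, Mar\'oti and Nguyen \cite{CHMN} proved that
$|G:{\bf F}(G)|\le b(G)^4$. The groups $\SL(2,q)$ with $q$ even, which have order
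$q^3-q$ and largest degree $q+1$, show that no exponent below $3$ is possible here.

One can hope for more if the nilpotent subgroup is not required to be normal.
Question 17 of \cite{CHMN} asks whether every finite group $G$ has a nilpotent
subgroup of index at most $b(G)^2$. This exponent would be best possible, since the
nilpotent subgroups of $\SL(2,q)$, $q$ even, have order at most $q+1$.

Write $k(G)$ for the number of conjugacy classes of $G$ and $n(G)$ for the largest
order of a nilpotent subgroup. As $|G|\le k(G)b(G)^2$, the answer is positive whenever
$k(G)\le n(G)$. Liebeck and Pyber \cite{LP} asked if this last inequality always holds.
Yan \cite{Yan} has recently proved it for solvable groups, and more generally when
${\bf F}(G)$ contains its centralizer and $G$ is $p$-solvable for all primes $p$
dividing $|{\bf F}(G)|$. However, Tertooy \cite{Tertooy} has shown that it is false in general.

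We do not settle Question 17 for all groups. Our main result lowers the exponent
from $4$ to a value that normal nilpotent subgroups cannot achieve.

\begin{thmA}
Every finite group $G$ has a nilpotent subgroup of index at most $b(G)^{8/3}$.
\end{thmA}

For a class of groups which contains the extremal examples above, we obtain the
full answer.

\begin{thmB}
If all Sylow subgroups of the finite group $G$ are abelian, then $G$ has an abelian
subgroup of index at most $b(G)^2$.
\end{thmB}

Both theorems are proved relative to a character of a normal subgroup (Theorem
\ref{relative}), so they also hold for projective representations with a fixed factor set.

As in the work of Isaacs and Passman, we apply induction to an inertia group. The
point is to take the inertia group of a character in a largest orbit. The nilpotent
subgroup supplied by induction then has no larger orbit, and this bounds the part of
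it that has to be discarded. We therefore need to know that nilpotent linear groups
have large orbits. The following theorem was proved with exponent $1/2$ by Passman
\cite{Passman} for groups of prime power order, and by Isaacs \cite{IsaacsOrbits} for
nilpotent groups. (Isaacs' bound is stronger than ours when $|Q|$ is odd, so the
improvement concerns groups of even order.)

\begin{thmC}
Let $Q$ be a finite nilpotent group acting faithfully on a finite vector space $V$,
where $(|Q|,|V|)=1$. Then $|\cent Qv|\le |Q|^{2/5}$ for some $v\in V$.
\end{thmC}

Theorems A and B depend on the classification of finite simple groups, which is used
in Section \ref{sec:qs}. Our notation for characters is that of \cite{Isaacs}.

\section{Nilpotent linear groups}

In this section $V$ is a finite vector space over $\FF_p$. For $Q\le\GL(V)$ and
$v\in V$, put
$$d_Q(v)=|\cent Qv|^5/|Q|^2.$$
Theorem C says that $d_Q(v)\le 1$ for some $v$.

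Suppose that $M\le\GL(V)$ stabilizes each summand of $V=V_1\oplus\cdots\oplus V_\ell$.
Let $M_i$ be the pointwise stabilizer of $V_1\oplus\cdots\oplus V_i$ in $M$, so that
$M_0=M$ and $M_\ell=1$, and let $K_i\cong M_{i-1}/M_i$ be the group induced by
$M_{i-1}$ on $V_i$.

\begin{lem}\label{filter}
With this notation, let $v=v_1+\cdots+v_\ell$, where $v_i\in V_i$.
\begin{enumerate}[\rm(i)]
\item We have $d_M(v)\le\prod_i d_{K_i}(v_i)$.
\item Let $\ell=2$. Suppose that $v$ is $M$-conjugate to $v_1+u$, where $u\in V_2$ is
not $K_2$-conjugate to $v_2$. Then $d_M(v)\le d_{K_1}(v_1)\,d_{K_2}(v_2)/32$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|M|=\prod_i|K_i|$, and $\cent{M_{i-1}}v/\cent{M_i}v$ embeds in
$\cent{K_i}{v_i}$. This gives (i). For (ii) it suffices to show that the embedding for
$i=1$ is not onto. Let $g\in M$ send $v$ to $v_1+u$, so that $g$ fixes $v_1$. If the
embedding were onto, we could write $g=ch$ with $c\in\cent Mv$ and $h\in M_1$. Then
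$u=v_2^g=v_2^h$, contrary to hypothesis.
\end{proof}

If $Q\ne1$ and $|V|\le3$, then $|V|=3$, $|Q|=2$ and $d_Q(v)=1/4$ for $v\ne0$. So
Theorem C follows from the next result. We divide its proof into the usual three
cases, as in \cite{Passman}.

\begin{thm}\label{strong}
Let $Q\neq1$ be a nilpotent $p'$-subgroup of $\GL(V)$, where $|V|>3$. Then at least one
of the following holds.
\begin{enumerate}[\rm(a)]
\item There is $v\in V$ with $d_Q(v)\le1/8$.
\item There are $v,v'\in V$ in different $Q$-orbits with $d_Q(v),\,d_Q(v')\le1/2$.
\end{enumerate}
If $|Q|$ is odd, then {\rm(a)} holds.
\end{thm}

\begin{proof}
We argue by induction on $\dim V$. In particular, if $K$ is a nilpotent $p'$-group
acting faithfully on a space of smaller dimension, then there is a vector $u$ with
$d_K(u)\le1$. If $K\ne1$, there is even one with $d_K(u)\le1/2$, and such a vector is non-zero.

\Step1{The theorem holds if $V$ is reducible.}

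By Maschke's theorem, $V=V_1\oplus V_2$ with non-zero $Q$-invariant summands. We use
Lemma \ref{filter}(i) with $M=Q$, numbering the summands so that $K_1\ne1$. If $K_1$
satisfies (a) or (b), then $Q$ satisfies the same statement, as we see by adding a
vector $v_2$ with $d_{K_2}(v_2)\le1$. This covers the case that $|Q|$ is odd.

Otherwise $|V_1|=3$, and $d_{K_1}(v_1)=1/4$ for $0\ne v_1\in V_1$. If $K_2\ne1$, then
(a) follows. If $K_2=1$, then (b) holds for $v_1$ and $v_1+v_2$, where $0\ne v_2\in V_2$.

\Step2{The theorem holds if $V$ is irreducible and primitive.}

Every abelian normal subgroup of $Q$ acts homogeneously, so it is cyclic and acts
semiregularly on $V\smallsetminus\{0\}$. By \cite[Theorem 5.4.10]{Gorenstein}, each
Sylow subgroup of $Q$ is cyclic, generalized quaternion, or else dihedral or
semidihedral of order at least $16$. Let $0\ne v\in V$.

If a dihedral or semidihedral group occurs, then $Q$ has a cyclic subgroup of index $2$,
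and so $d_Q(v)\le2^5/16^2=1/8$. If not, every subgroup of prime order is normal in $Q$.
Then $\cent Qv=1$ and $d_Q(v)=|Q|^{-2}$, which gives (a) unless $|Q|=2$. In that case
(b) holds because $|V|\ge5$.

\Step3{The theorem holds if $V$ is irreducible and imprimitive.}

Since $Q$ is nilpotent, it has a normal subgroup $M$ of prime index $\ell$ such that
$V=V_1\oplus\cdots\oplus V_\ell$, where $M$ stabilizes the summands and $Q/M$ permutes
them regularly. Define $K_i$ as in Lemma \ref{filter}. We have $K_1\ne1$, for otherwise
$M=1$ and $Q$ fixes a non-zero vector. For $v=v_1+\cdots+v_\ell$ we have
\begin{equation}\label{up}
d_Q(v)=\begin{cases}\ell^{-2}\,d_M(v)&\text{if }\cent Qv\le M,\\
\ell^{3}\,d_M(v)&\text{otherwise.}\end{cases}
\end{equation}
The first case occurs whenever two of the $v_i$ lie in different $Q$-orbits.

If some $K_j$ is trivial, take $v_j=0$, take $v_1$ with $d_{K_1}(v_1)\le1/2$, and take
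the remaining $v_i$ with $d_{K_i}(v_i)\le1$. Then $d_Q(v)\le1/(2\ell^2)$ and (a) holds.
Next suppose that $K_1$ satisfies (b). Vectors of $V_1$ in different $K_1$-orbits lie in
different $Q$-orbits. So, having chosen $v_2,\ldots,v_\ell$ with $d_{K_i}(v_i)\le1$, we
can choose $v_1$ outside the $Q$-orbit of $v_2$ with $d_{K_1}(v_1)\le1/2$, and (a) holds
again. Hence we may assume that all $K_i$ are non-trivial, and that either $|V_1|=3$ or
$K_1$ satisfies (a).

Suppose that $\ell$ is odd. The $\ell'$-elements of $Q$ commute with an $\ell$-element
outside $M$, so such an element is trivial if it acts trivially on $V_1$. Thus
$K_2,\ldots,K_\ell$ are non-trivial $\ell$-groups. It follows that $|V_1|>3$ and that
every $K_i$ satisfies (a). For a suitable $v$ we get $d_Q(v)\le\ell^3/8^\ell\le1/8$.

Finally let $\ell=2$. If $|V_1|=3$, then $Q$ is the full monomial group on $\FF_3^2$, of
order $8$, and (b) holds for $(1,0)$ and $(1,1)$. So let $|V_1|>3$, and fix $v_1$ with
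$d_{K_1}(v_1)\le1/8$. If $K_2$ satisfies (a), then so does $Q$, by \eqref{up}.
Otherwise, let $u,u'\in V_2$ be as in (b) for $K_2$, and put $v=v_1+u$ and $v'=v_1+u'$.
Then $d_M(v),d_M(v')\le1/16$, whence $d_Q(v),d_Q(v')\le1/2$. If $v$ and $v'$ are not
$Q$-conjugate, then (b) holds, and if $\cent Qv\le M$, then (a) holds. In the remaining
case $v$ and $v'$ are $M$-conjugate, and Lemma \ref{filter}(ii) gives
$d_Q(v)\le8/(16\cdot32)<1/8$.
\end{proof}

\section{Quasisimple groups}\label{sec:qs}

Throughout this section, $X$ is a finite group, $Z\le{\bf Z}(X)$, the group $S=X/Z$ is
non-abelian simple, and $\zeta\in\Irr(Z)$. Then $X=X'Z$, the group $X'$ is quasisimple,
and restriction is a bijection from $\Irr(X|\zeta)$ to $\Irr(X'|\zeta_{X'\cap Z})$.

For $\varphi\in\Irr(X|\zeta)$, let $o(\varphi)$ be the order of the subgroup of
$\Out(S)$ induced by the automorphisms of $X$ that centralize $Z$ and fix $\varphi$. Our
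aim is the following theorem.

\begin{thm}\label{qs}
\begin{enumerate}[\rm(i)]
\item There is $\varphi\in\Irr(X|\zeta)$ such that
$$2\,o(\varphi)\,|S|/n(S)\le\varphi(1)^{8/3}.$$
\item If $S$ has abelian Sylow subgroups, then there are
$\varphi,\psi\in\Irr(X|\zeta)$ of different degrees such that
$$o(\varphi)\,|S|/n(S)\le\varphi(1)^2\quad\text{and}\quad|S|/n(S)\le\psi(1)^2.$$
\end{enumerate}
\end{thm}

The groups $\PSL(2,q)$ require a preliminary observation.

\begin{lem}\label{psl}
If $S=\PSL(2,q)$, where $q\ge8$ and $q\ne9$, then there is $\varphi\in\Irr(X|\zeta)$ with
$\varphi(1)=q+1$ and $o(\varphi)\le(2,q-1)$.
\end{lem}

\begin{proof}
Here $X'$ is a quotient of $\SL(2,q)$. Each character $\mu$ of $\FF_q^\times$ with
$\mu^2\ne1$ gives an irreducible principal series character $\varphi_\mu$ of $\SL(2,q)$.
It has degree $q+1$, its central character is determined by $\mu(-1)$, and
$\varphi_\mu=\varphi_\nu$ if and only if $\nu=\mu^{\pm1}$. Diagonal automorphisms fix
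$\varphi_\mu$, and field automorphisms act through their action on $\mu$.

We obtain the required central character with some $\mu$ of order $q-1$ or, when $q$ is
odd, of order $(q-1)/2$. In both cases the order of $\mu$ exceeds $\sqrt q+1$, so it does
not divide $q_0\pm1$ for a proper subfield $\FF_{q_0}$. Hence no non-trivial field
automorphism fixes $\varphi_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qs}]
We first prove (i). The squares of the degrees in $\Irr(X|\zeta)$ add up to $|S|$, and
$|\Irr(X|\zeta)|\le k(S)$ by \cite{Gallagher}. So some $\varphi\in\Irr(X|\zeta)$ has
$\varphi(1)^2\ge|S|/k(S)$, and (i) holds whenever
\begin{equation}\label{suff}
(2\,|\Out(S)|)^3\,k(S)^4\le|S|\,n(S)^3.
\end{equation}

\smallskip
{\it Case 1:} $S=\PSL(2,q)$. If Lemma \ref{psl} applies, then, as $n(S)\ge q$, its
character satisfies
$$2\,o(\varphi)|S|/n(S)\le2(q^2-1)\le(q+1)^{8/3}.$$
The remaining groups are $\Alt(5)$, $\PSL(2,7)$ and $\Alt(6)$. For these, the number
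$2|\Out(S)||S|/n(S)$ is at most $48$, $84$ and $320$, respectively. By \cite{ATLAS}, the
set $\Irr(X|\zeta)$ always contains a character of degree at least $5$, $8$ and $10$,
respectively, and (i) follows.

\smallskip
{\it Case 2:} $S$ is sporadic, the Tits group, or $\Alt(m)$ with $m\ge7$. Here
$|\Out(S)|\le2$. If $S=\Alt(m)$ with $m\ge11$, then $k(S)\le3^{(m-1)/2}$ by
\cite{Maroti}, and $n(S)\ge3^{(m-2)/3}$. So \eqref{suff} follows from
$128\cdot3^m\le m!$. For the other groups, \cite{ATLAS} shows that $64\,k(S)\le|S|$ and
that $S$ has a Sylow subgroup of order at least $k(S)$. This also gives \eqref{suff}.

\smallskip
{\it Case 3:} $S$ is any other group of Lie type. Let $r$ be the characteristic and write
$u=|S|_r=r^a$, so that $n(S)\ge u$. By the formulas for $|S|$ and $|\Out(S)|$ in
\cite[Section 5.1]{KL}, we have $a\ge3$, $|S|\le u^{8/3}$ and $|\Out(S)|\le2a$. Moreover,
$k(S)\le|S|^{0.41}$ by \cite[Theorem 9.1]{FG}. Hence
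$k(S)^4/|S|\le|S|^{0.64}\le u^{12/7}$, and \eqref{suff} holds provided that
\begin{equation}\label{out}
(2\,|\Out(S)|)^7\le u^3.
\end{equation}
Now $(4a)^7\le r^{3a}$, unless $r=2$ and $a\le13$, or $r=3$ and $a\le7$, or $r=5$ and
$a\le4$. Substituting the exact value of $|\Out(S)|$ for the groups in this range, we
find that \eqref{out} fails only for the six groups below. Their class numbers are given
in \cite{ATLAS} and \cite{SF}, and each of them satisfies \eqref{suff}.
\[
\begin{array}{@{}lrrrr@{}}
\toprule
S&|\Out(S)|&k(S)&u&|S|\\
\midrule
\PSL(3,4)&12&10&64&20160\\
\PSL(3,16)&24&94&4096&1425715200\\
\PSU(3,4)&4&22&64&62400\\
\PSU(3,5)&6&14&125&126000\\
\PSU(3,8)&18&28&512&5515776\\
\Sz(8)&3&11&64&29120\\
\bottomrule
\end{array}
\]

We turn to (ii). The simple groups with abelian Sylow $2$-subgroups are $J_1$, the Ree
groups ${}^2G_2(q)$, and the groups $\PSL(2,q)$ with $q$ even or $q\equiv\pm3\pmod8$ (see
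\cite{Walter}). The Ree groups have non-abelian Sylow $3$-subgroups.

If $S=J_1$, then $\Out(S)$ and the Schur multiplier are trivial and $|S|/n(S)\le9240$, so
we take $\varphi(1)=209$ and $\psi(1)=133$. If $S=\Alt(5)$, then $|S|/n(S)=12$, and we take
$\varphi(1)\in\{5,6\}$ and $\psi(1)=4$. In all other cases we take $\varphi$ from Lemma
\ref{psl}. If $q$ is even, then $|S|/n(S)\le q(q-1)$, and we let $\psi$ be the Steinberg
character. If $q$ is odd, then $|S|/n(S)\le(q^2-1)/2$, and we take $\psi$ of degree $q-1$;
such a character exists over each central character of $\SL(2,q)$.
\end{proof}

\section{Proofs of Theorems A and B}

If $K\triangleleft G$ and $\theta\in\Irr(K)$ is $G$-invariant, we write
$$b(G|\theta)=\max\{\chi(1)/\theta(1)\mid\chi\in\Irr(G|\theta)\}.$$

\begin{thm}\label{relative}
Let $K$ be a normal subgroup of the finite group $G$, and let $\theta\in\Irr(K)$ be
$G$-invariant. Let $c=8/3$, or let $c=2$ and assume that $G/K$ has abelian Sylow subgroups.
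Then $G/K$ has a nilpotent subgroup of index at most $b(G|\theta)^c$.
\end{thm}

\begin{proof}
We fix $c$ and use induction on $|G:K|$, the case $G=K$ being clear. An isomorphism of
character triples preserves both $G/K$ and $b(G|\theta)$. By \cite[Theorem 11.28]{Isaacs}
we may therefore assume that $K$ is central, so that $\theta$ is linear. Let $L/K$ be a
chief factor of $G$.

Let $\lambda\in\Irr(L|\theta)$, a character that will be specified in each case below,
and let $T$ be its stabilizer in $G$. By induction there is a nilpotent subgroup $N/L$ of
$T/L$ with $|T:N|\le b(T|\lambda)^c$.

\Step1{It suffices to find a nilpotent subgroup $M/K$ of $N/K$ with
\begin{equation}\label{goal}
|N:M|\le|G:T|^{c-1}\lambda(1)^c.
\end{equation}}

By the Clifford correspondence, $b(G|\theta)\ge|G:T|\,\lambda(1)\,b(T|\lambda)$. Hence
\eqref{goal} gives
$$|G:M|=|G:T|\,|T:N|\,|N:M|\le\bigl(|G:T|\,\lambda(1)\,b(T|\lambda)\bigr)^c\le b(G|\theta)^c.$$

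\Step2{The theorem holds if $L/K$ is abelian and $\theta$ does not extend to $L$.}

The alternating form $(xK,yK)\mapsto\theta([x,y])$ on $L/K$ is non-trivial, and its
radical is $G$-invariant. So the form is non-degenerate, and $\lambda(1)^2=|L:K|$ for
$\lambda\in\Irr(L|\theta)$. Let $M/K$ be a minimal supplement to $L/K$ in $N/K$. Then
$(M\cap L)/K$ lies in the Frattini subgroup of $M/K$, and therefore $M/K$ is nilpotent.
Since $|N:M|\le|L:K|=\lambda(1)^2$, we have \eqref{goal}.

\Step3{The theorem holds if $L/K$ is abelian and $\theta$ extends to $L$.}

Here $V=L/K$ is an elementary abelian $p$-group, and all members of $\Irr(L|\theta)$ are
linear. Choose $\lambda$ in a $G$-orbit of largest size on $\Irr(L|\theta)$.

As $N/L$ is nilpotent, $N/K$ has a normal Sylow $p$-subgroup $P\ge V$ with a nilpotent
complement $Q$. The $p'$-group $Q_0=\cent QV$ centralizes both $V$ and $P/V$, so it
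centralizes $P$. Thus $M/K=P\times Q_0$ is nilpotent, and $|N:M|=|Q:Q_0|$.

Since $Q$ fixes $\lambda$, the map $\mu\mapsto\lambda\mu$ is a $Q$-equivariant bijection
from $\Irr(V)$ to $\Irr(L|\theta)$. By the choice of $\lambda$, it follows that every
orbit of $Q/Q_0$ on the faithful module $\Irr(V)$ has size at most $|G:T|$. Theorem C now
yields $|Q:Q_0|^{3/5}\le|G:T|$, which is \eqref{goal} for $c=8/3$.

If $c=2$, then $Q$ is abelian. Write $\Irr(V)$ as a direct sum of irreducible submodules.
A vector with non-zero component in each of them lies in a regular orbit of $Q/Q_0$. So
$|Q:Q_0|\le|G:T|$, as required.

\medskip

From now on $L/K=S_1\times\cdots\times S_m$, where the $S_i=X_i/K$ are isomorphic to a
non-abelian simple group $S$. Since $K$ is central and the $S_i$ are perfect, the three
subgroups lemma shows that $L$ is the central product of the $X_i$. By
\cite[Theorem 10.7]{Navarro}, each member of $\Irr(L|\theta)$ is uniquely a product
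$\lambda_1\cdots\lambda_m$ with $\lambda_i\in\Irr(X_i|\theta)$.

Let $C/K=\cent{N/K}{L/K}$. Then $C\cap L=K$, so $C/K$ embeds in $N/L$ and is nilpotent.
Also $[L,C]=1$, again by the three subgroups lemma. Hence the nilpotent group
$\overline N=N/LC$, which embeds in $\Out(L/K)$, acts on $\Irr(L|\theta)$. Let $M/K$ be the
direct product of $C/K$ with a nilpotent subgroup of order $n(S)$ from each $S_i$. Then
$M/K$ is nilpotent and
\begin{equation}\label{index}
|N:M|=|\overline N|\cdot\bigl(|S|/n(S)\bigr)^m.
\end{equation}

\Step4{The theorem holds if $c=8/3$.}

Take $\lambda=\varphi_1\cdots\varphi_m$, where $\varphi_i\in\Irr(X_i|\theta)$ is given by
Theorem \ref{qs}(i). We estimate $|\overline N|$ as in \cite[Section 5]{HMNT}. The group
that $\overline N$ induces on $\{S_1,\ldots,S_m\}$ is nilpotent, so its order is at most
$2^{m-1}$ by \cite[Theorem 3]{Dixon}. The kernel of this action embeds in
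$\prod_i\Out(S_i)$, and it fixes every $\varphi_i$ because $N\le T$. Therefore
$|\overline N|\le\prod_i2\,o(\varphi_i)$, and \eqref{index} gives $|N:M|\le\lambda(1)^{8/3}$.

\medskip
{\sl Final Step.}
\medskip

We are left with $c=2$, in which case $\overline N$ is abelian. This time choose $\lambda$
so that $|G:T|\,\lambda(1)^2$ is as large as possible.

Let $\varphi_i,\psi_i\in\Irr(X_i|\theta)$ be as in Theorem \ref{qs}(ii). The $X_i$ are
conjugate in $G$, so we may assume that the degrees $\varphi_i(1)$ and $\psi_i(1)$ do not
depend on $i$. Let $I$ be a set of representatives for the orbits of $\overline N$ on
$\{1,\ldots,m\}$. Put
$$\lambda'=\prod_{i\in I}\varphi_i\cdot\prod_{i\notin I}\psi_i\in\Irr(L|\theta),$$
and let $D$ be the stabilizer of $\lambda'$ in $\overline N$.

Since $\varphi_i(1)\ne\psi_j(1)$ for all $i$ and $j$, the group $D$ stabilizes the set $I$.
So it fixes $S_i$ and $\varphi_i$ for every $i\in I$. As $\overline N$ is abelian, an element
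of $D$ with trivial image in $\Out(S_i)$ also normalizes every $\overline N$-conjugate $S_j$
of $S_i$ and has trivial image in $\Out(S_j)$. Hence $D$ embeds in
$\prod_{i\in I}\Out(S_i)$, and $|D|\le\prod_{i\in I}o(\varphi_i)$. By \eqref{index}, Theorem
\ref{qs}(ii) and the choice of $\lambda$, we conclude that
$$|N:M|\le|\overline N:D|\,\lambda'(1)^2\le|G:T|\,\lambda(1)^2.$$
This is \eqref{goal}, and the proof is complete.
\end{proof}

Theorems A and B are the case $K=1$ of Theorem \ref{relative}.

\begin{rem}
{\em The exponent $2$ cannot be reached for all groups just by improving Theorem C. A
Sylow $2$-subgroup of $\GL(16,3)$ is the wreath product of a semidihedral group of order
$16$, which is transitive on the non-zero vectors of $\FF_3^2$, with a Sylow $2$-subgroup
of $\mathrm{Sym}(8)$. It has order $2^{39}$, and its largest orbits have size $2^{24}$.
So the exponent $2/5$ in Theorem C cannot be replaced by a number smaller than $5/13$.}
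\end{rem}

\end{document}
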